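\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Right nilpotency of factorized skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jespers, Kubat, Van Antwerpen and Vendramin proved that a sum of two trivial strong left ideals of a skew brace is right nilpotent of class at most three. We show that only one summand has to be trivial: if the other is right nilpotent of class $m\leq4$, then the sum is right nilpotent of class at most $2^{m-1}+1$. This bound is attained, and for $m=5$ the sum can be a non-trivial simple brace. We also find the optimal bounds for left ideals that are not strong. Applications are given to sums of three trivial strong left ideals and to multipermutation solutions of the Yang--Baxter equation. Finally, we consider products of arbitrary abelian subbraces.
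\end{abstract}

\maketitle

\section*{Introduction}

Multipermutation solutions of the Yang--Baxter equation, introduced in~\cite{ESS}, are those that shrink to a point after finitely many retractions. In the theory of braces and skew braces~\cite{GV,Rump} they are detected by the right series $A^{(1)}=A$, $A^{(n+1)}=A^{(n)}*A$, see~\cite{CGS,CSV,GI}. As in~\cite{JKVV}, we call $A$ right nilpotent of class at most $m$ if $A^{(m)}=0$. Thus the trivial skew braces are those of class at most two. A finite brace is the sum of its additive Sylow subgroups, which are left ideals, so it is useful to know when right nilpotency passes from two left ideals $B$ and $C$ to $A=B+C$.

The basic result is the analog of It\^o's theorem~\cite{Ito} due to Jespers, Kubat, Van Antwerpen and Vendramin: if $B$ and $C$ are trivial strong left ideals, then $A^{(3)}=0$ \cite[Theorem 2.5]{JKVV}. For trivial left ideals they also obtained $A^{(4)}=0$ when only one is strong, and that $A^{(2)}$ is meta-trivial when neither is \cite[Corollaries 2.11 and 2.6]{JKVV}. On the other hand, they found a simple brace of order $72$ that is a sum of two right nilpotent left ideals. Later work has changed the way in which the factors are embedded. Tsang~\cite{Tsang} proved that $A$ is meta-trivial if $B$ and $C$ are trivial subbraces that are left and right ideals of the opposite skew brace. Ballester-Bolinches, Esteban-Romero and P\'erez-Altarriba~\cite{BEP} proved that the commutator ideal of $A$ is abelian if $B$ and $C$ are abelian subbraces, one of which is a left and right ideal. All these theorems require both factors to be trivial.

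In this work we remove that requirement, and we determine exactly which classes of the left ideals $B$ and $C$ force $A$ to be right nilpotent. Suppose that $B$ is trivial and $C^{(m)}=0$. The following table gives the best possible bound for the class of $A$. A dash means that $A$ can be a finite non-trivial simple skew brace, and so need not be right nilpotent.
\[
\begin{array}{l|cccc}
\text{assumed to be strong} & m=2 & m=3 & m=4 & m\geq5\\ \hline
\text{$B$ and $C$} & 3 & \mathbf{5} & \mathbf{9} & \text{--}\\
\text{$B$} & 4 & \mathbf{7} & \text{--} & \text{--}\\
\text{$C$} & 4 & \text{--} & \text{--} & \text{--}\\
\text{neither} & \mathbf{4} & \text{--} & \text{--} & \text{--}
\end{array}
\]
The bounds in boldface are new, and the other three come from~\cite{JKVV}. No finiteness is assumed. The table cannot be enlarged by weakening the hypothesis on $B$, since a sum of two strong left ideals of class three can be simple. One consequence is that a sum of three trivial strong left ideals is always right nilpotent, although a sum of four need not be.

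Section~\ref{sec:series} introduces an ascending series that measures right nilpotency. In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}, treat left ideals that are not strong in Theorem~\ref{thm:weak}, and give an application to involutive solutions. Section~\ref{sec:examples} shows that every entry of the table is optimal. In Section~\ref{sec:abelian} we describe what remains of the theorem of~\cite{BEP} when its ideal hypothesis is dropped.

\section{Skew braces and an ascending series}
\label{sec:series}

A \emph{skew left brace} is a set $A$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. It is a \emph{left brace} if $+$ is commutative, and it is \emph{trivial} if the two operations agree. We write $a'$ for the inverse of $a$ in $(A,\circ)$, and put $[a,b]=a\circ b\circ a'\circ b'$ and
\[
\lambda_a(b)=-a+a\circ b,\qquad \mu_a(b)=a\circ b-a,\qquad a*b=\lambda_a(b)-b.
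\]
Both $\lambda$ and $\mu$ are homomorphisms $(A,\circ)\to\Aut(A,+)$. The map $\mu$ is the lambda map of the opposite skew brace of~\cite{KT}; its use for factorizations goes back to~\cite{Tsang}. We need the following identities, see \cite[Lemma 1.1 and Remark 1.2]{JKVV} and \cite[\S2]{Tsang}:
\begin{align}
x*(a+b)&=x*a+a+x*b-a,\label{eq:sum}\\
\lambda_a(x*b)&=(a\circ x\circ a')*\lambda_a(b),\label{eq:lambda}\\
a\circ x\circ a'&=\mu_a(x+x*a').\label{eq:conj}
\end{align}

A \emph{left ideal} is a $\lambda$-invariant subgroup $L$ of $(A,+)$. It is then a subgroup of $(A,\circ)$, and $a\circ L=a+L$ for all $a\in A$. It is \emph{strong} if it is normal in $(A,+)$, and it is an \emph{ideal} if it is normal in both groups. By the \emph{core} of an additive subgroup we mean the largest normal subgroup of $(A,+)$ contained in it. Since $\mu_a(b)=a+\lambda_a(b)-a$, strong left ideals are $\mu$-invariant, and the core of a $\mu$-invariant additive subgroup is a strong left ideal. The \emph{socle} of a left brace $A$ is the ideal $\Soc(A)=\Ker\lambda$.

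For subsets $X,Y\subseteq A$, let $X*Y$ be the additive subgroup generated by all $x*y$ with $x\in X$ and $y\in Y$. We write $x*Y$ for $\{x\}*Y$. By~\eqref{eq:sum}, $X*A$ is always normal in $(A,+)$. By~\eqref{eq:lambda}, it is a strong left ideal if $X$ is a normal subgroup of $(A,\circ)$. The terms $A^{(n)}$ of the right series are ideals of $A$ \cite[Proposition 2.1]{CSV}.

\begin{lem}\label{lem:product}
Let $M$ be a normal subgroup of $(A,\circ)$ and let $L$ be a strong left ideal with $M*A\subseteq L$. Then $M\circ L=M+L$ is a $\mu$-invariant subgroup of $(A,+)$.
\end{lem}

\begin{proof}
For $x,y\in M$ we have $x\circ y=x+x*y+y$ with $x*y\in L$. So the natural map $(M,\circ)\to(A,+)/L$ is a homomorphism, and $M+L$ is the preimage in $(A,+)$ of its image. By~\eqref{eq:conj}, $\mu_a(x)\in a\circ x\circ a'+L\subseteq M+L$ for all $a\in A$ and $x\in M$.
\end{proof}

\begin{defn}
Put $\Gamma_0=0$ and
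\[
\Gamma_{n+1}=\{x\in A: x*a\in\Gamma_n\text{ for all }a\in A\}.
\]
\end{defn}

These sets form an ascending chain with $\Gamma_1=\Ker\lambda$. For left braces this is the socle series. In general its terms need not be left ideals, but the next lemma is enough for our purposes.

\begin{lem}\label{lem:Gamma}
The following statements hold for all $n,k\geq0$:
\begin{enumerate}
\item $\Gamma_n$ is a normal subgroup of $(A,\circ)$ and a $\mu$-invariant subgroup of $(A,+)$,
\item the core $I_n$ of $\Gamma_n$ is an ideal of $A$,
\item if $A^{(k+1)}\subseteq\Gamma_n$, then $A^{(n+k+1)}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is clear for $n=0$. Assume it for $n$, so that $I_n$ is a strong left ideal. As $x*A$ is normal in $(A,+)$, we have $x\in\Gamma_{n+1}$ if and only if $x*A\subseteq I_n$. Hence $\Gamma_{n+1}$ is the kernel of the $\lambda$-action on $(A,+)/I_n$, and so it is normal in $(A,\circ)$. Lemma~\ref{lem:product} with $M=\Gamma_{n+1}$ and $L=I_n\subseteq M$ now gives (1) for $n+1$. Moreover $I_n*A\subseteq I_n$, so $I_n$ is normal in $(A,\circ)$ by~\eqref{eq:conj}. This proves (2). Statement (3) follows from $\Gamma_{j+1}*A\subseteq\Gamma_j$.
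\end{proof}

\section{Factorizations with a trivial factor}
\label{sec:main}

Throughout this section $A=B+C$ is a skew left brace, $B$ and $C$ are left ideals, and $B$ is trivial. Then also $A=C+B=B\circ C=C\circ B$. Put
\[
P=\{x\in A:x*B=0\},\qquad Q=\{x\in A:x*C=0\}.
\]
These are the kernels of the $\lambda$-actions on $B$ and on $C$, so they are normal in $(A,\circ)$. We have $B\subseteq P$ and $P\cap Q=\Gamma_1$. By~\eqref{eq:sum},
\begin{equation}\label{eq:PQ}
X*A=X*C\ \text{ if }X\subseteq P,\qquad X*A=X*B\ \text{ if }X\subseteq Q.
\end{equation}

\begin{lem}\label{lem:calc}
Let $L$ be a strong left ideal of $A$ and let $b\in B$. Then:
\begin{enumerate}
\item $b\circ(L\cap P)\circ b'\subseteq L\cap P$,
\item $y*b\in[y,b]\circ(L\cap P)$ for all $y\in L$,
\item if $B$ is strong, $b*A\subseteq L$ and $L\cap P\subseteq\Gamma_n$, then $b\in\Gamma_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
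For $x\in L\cap P$, formula~\eqref{eq:conj} gives $b\circ x\circ b'=\mu_b(x)\in L$. As $P$ is normal, (1) follows.

To prove (2), put $\beta=\lambda_y(b)\in B$ and $w=\mu_\beta^{-1}(y)\in L$. Then $y\circ b=y+\beta=\beta\circ w$. Since $B$ is trivial,
\[
y*b=\beta\circ b'=y\circ b\circ w'\circ b'=[y,b]\circ b\circ(y\circ w')\circ b'.
\]
The elements $y*b$, $[y,b]$ and $b$ lie in $P$. Hence $y\circ w'\in L\cap P$, and we can apply (1).

To prove (3), let $a\in A$. As $B$ is strong,
\[
b\circ a=b+\lambda_b(a)\in\lambda_b(a)+B=\lambda_b(a)\circ B.
\]
Reducing modulo $P$ in $(A,\circ)$, we find that $\lambda_b(a)=a\circ x$ for some $x\in P$. Thus $b*a=a\circ x-a=\mu_a(x)$. Since $L$ is $\mu$-invariant, $x\in L\cap P\subseteq\Gamma_n$. Since $\Gamma_n$ is $\mu$-invariant, $b*a\in\Gamma_n$.
\end{proof}

The ideals $C^{(k)}$ of $C$ need not be left ideals of $A$, so we approximate them from below. For $k\geq1$, let $L_k$ be the sum of all strong left ideals of $A$ contained in $C^{(k)}$, and let
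\[
T_k=B\cap(L_k\circ\Gamma_1).
\]
Then $L_k$ is a strong left ideal of $A$, and $T_k$ is a subgroup of $(B,\circ)=(B,+)$.

\begin{lem}\label{lem:steps}
We have $B*A\subseteq L_1$. Furthermore, for all $k\geq1$:
\begin{enumerate}
\item $(L_k\cap P)*A\subseteq L_{k+1}$,
\item $T_k*A\subseteq L_{k+1}$,
\item $(L_k\cap Q)*A\subseteq T_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The strong left ideal $P*A$ contains $B*A$, and it lies in $C$ by~\eqref{eq:PQ}. This proves the first claim.

Let $W=(L_k\cap P)*A$. It is normal in $(A,+)$ and contained in $C^{(k+1)}$ by~\eqref{eq:PQ}. By~\eqref{eq:lambda} and Lemma~\ref{lem:calc}(1), $\lambda_b(W)\subseteq W$ for all $b\in B$. Hence $\lambda_{c\circ b}(W)\subseteq\lambda_c(W)\subseteq C^{(k+1)}$ for all $c\in C$. So the strong left ideal $\sum_{a\in A}\lambda_a(W)$ lies in $C^{(k+1)}$, which proves (1).

If $t\in T_k$, then $t=x\circ g$ with $x\in L_k$ and $g\in\Gamma_1$. Here $x\in P$ and $\lambda_t=\lambda_x$, so (2) follows from (1).

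Finally, let $y\in L_k\cap Q$ and $b\in B$. Then $[y,b]\in Q\cap P=\Gamma_1$, so $y*b\in T_k$ by Lemma~\ref{lem:calc}(2). By~\eqref{eq:PQ} this proves (3).
\end{proof}

Suppose that $C^{(m)}=0$, where $m\geq2$. Then $L_m=0$ and $L_{m-1}\subseteq C^{(m-1)}\subseteq Q$. Lemma~\ref{lem:steps} therefore gives, in turn,
\begin{equation}\label{eq:bottom}
L_{m-1}\cap P\subseteq\Gamma_1,\quad T_{m-1}\subseteq\Gamma_1,\quad L_{m-1}\subseteq\Gamma_2,\quad L_{m-2}\cap P\subseteq\Gamma_3,
\end{equation}
the last inclusion for $m\geq3$. The main step is to pass from these approximations to the right series of $C$ itself.

\begin{lem}\label{lem:key}
Assume that $B$ and $C$ are strong and that $C^{(m)}=0$, where $m\in\{3,4\}$. Then $C^{(m-2)}\subseteq I_{2m-2}$.
\end{lem}

\begin{proof}
Put $n=2m-4$, $Z=C^{(m-1)}$ and $D=B\cap C$. Note that $L_1=C$. The strong left ideal $D$ lies in $T_1$, and it contains the additive commutators of elements of $B$ with elements of $C$. Hence $C^{(k)}+D$ is normal in $(A,+)$ for every $k$.

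We first show that
\begin{equation}\label{eq:first}
T_1\subseteq\Gamma_n\quad\text{and}\quad C^{(2)}\cap P\subseteq\Gamma_n.
\end{equation}
For both values of $m$, \eqref{eq:bottom} gives $L_2\cap P\subseteq\Gamma_{n-1}$. As $T_1*A\subseteq L_2$, Lemma~\ref{lem:calc}(3) yields $T_1\subseteq\Gamma_n$. Next, by Lemma~\ref{lem:steps}(1) with $k=1$ and by~\eqref{eq:PQ},
\[
(C^{(2)}\cap P)*A\subseteq L_2\cap C^{(3)}.
\]
If $m=3$, the right-hand side is zero and~\eqref{eq:first} follows. Let $m=4$. Then $T_2*A\subseteq L_3$ and $L_3\cap P\subseteq\Gamma_1$, so $T_2\subseteq\Gamma_2$ by Lemma~\ref{lem:calc}(3). By Lemma~\ref{lem:steps}(3), $L_2\cap C^{(3)}\subseteq L_2\cap Q\subseteq\Gamma_3$. Thus $C^{(2)}\cap P\subseteq\Gamma_4$, as required.

Next we place $Z$ inside a strong left ideal that we can control. Since $Z\subseteq L_1\cap Q$, Lemma~\ref{lem:steps}(3) gives $Z*A\subseteq T_1$, and so $Z\subseteq\Gamma_{n+1}$. The subgroup $M=Z\circ\Gamma_1$ is normal in $(A,\circ)$, because $Z$ is normal in $(C,\circ)$ and $[b,z]\in P\cap Q=\Gamma_1$ for $b\in B$ and $z\in Z$. Hence
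\[
T=M*A+D=Z*A+D
\]
is a strong left ideal contained in $T_1$. By Lemma~\ref{lem:product}, $M\circ T=M+T$ is a $\mu$-invariant additive subgroup. Its core $U$ is a strong left ideal, and it contains the normal subgroup $Z+D$. Therefore
\begin{equation}\label{eq:U}
Z\subseteq U\subseteq Z\circ\Gamma_1\circ T_1\subseteq\Gamma_{n+1}.
\end{equation}
The strong left ideal $V=L_2+U=L_2\circ U$ is contained in $C^{(2)}\circ\Gamma_1\circ T_1$. As $\Gamma_1\circ T_1\subseteq P$, it follows from~\eqref{eq:first} that
\begin{equation}\label{eq:V}
V\cap P\subseteq(C^{(2)}\cap P)\circ\Gamma_1\circ T_1\subseteq\Gamma_n.
\end{equation}

Now let $y\in C^{(m-2)}$ and $b\in B$. The set $N=\{x\in A:x*C\subseteq V\}$ is the kernel of the $\lambda$-action on $(C+V)/V$, so it is a normal subgroup of $(A,\circ)$. Since $y*C\subseteq Z\subseteq V$, it contains $y$, and hence also $[y,b]$. It contains $C\cap P$ by Lemma~\ref{lem:steps}(1). By Lemma~\ref{lem:calc}(2) with $L=C$, the element $t=y*b$ of $B$ therefore lies in $N$. So $t*A=t*C\subseteq V$, and Lemma~\ref{lem:calc}(3) together with~\eqref{eq:V} gives $t\in\Gamma_{n+1}$. For every $c\in C$ we obtain from~\eqref{eq:sum} and~\eqref{eq:U} that
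\[
y*(b+c)=t+(b+y*c-b)\in t+U\subseteq\Gamma_{n+1}.
\]
Thus $y\in\Gamma_{n+2}$. The normal subgroup $C^{(m-2)}+D$ of $(A,+)$ is therefore contained in $\Gamma_{n+2}=\Gamma_{2m-2}$, and hence in its core.
\end{proof}

We can now prove the main result. Its case $m=2$ is \cite[Theorem 2.5]{JKVV}.

\begin{thm}\label{thm:main}
Let $A=B+C$ be a skew left brace, where $B$ and $C$ are strong left ideals. If $B$ is trivial and $C^{(m)}=0$ with $2\leq m\leq4$, then $A$ is right nilpotent of class at most $2^{m-1}+1$.
\end{thm}

\begin{proof}
We use Lemma~\ref{lem:Gamma} in each case. If $m=2$, then $C=L_1\subseteq\Gamma_2$ by~\eqref{eq:bottom}, and $B\subseteq\Gamma_2$ by symmetry. So $A=\Gamma_2$ and $A^{(3)}=0$.

If $m=3$, then $C\subseteq\Gamma_4$ by Lemma~\ref{lem:key}. Moreover, $B*A\subseteq L_1$, and $L_1\cap P\subseteq\Gamma_3$ by~\eqref{eq:bottom}. Lemma~\ref{lem:calc}(3) gives $B\subseteq\Gamma_4$. So $A=\Gamma_4$ and $A^{(5)}=0$.

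If $m=4$, then $C^{(2)}\subseteq I_6$ by Lemma~\ref{lem:key}. Thus $A/I_6$ is a sum of two trivial strong left ideals. By the first case $A^{(3)}\subseteq I_6\subseteq\Gamma_6$, and so $A^{(9)}=0$.
\end{proof}

\begin{cor}\label{cor:three}
A skew left brace that is a sum of three trivial strong left ideals is right nilpotent of class at most five.
\end{cor}

\begin{proof}
By the case $m=2$, the sum of two of them is a strong left ideal of class at most three. Now use the case $m=3$.
\end{proof}

The same lemmas apply to left ideals that are not strong.

\begin{thm}\label{thm:weak}
Let $A=B+C$ be a skew left brace, where $B$ and $C$ are left ideals and $B$ is trivial.
\begin{enumerate}
\item If $C$ is trivial, then $A^{(4)}=0$.
\item If $B$ is strong and $C^{(3)}=0$, then $A^{(7)}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that $B*A\subseteq L_1$. In case (1), $L_1\subseteq\Gamma_2$ by~\eqref{eq:bottom}, so $B\subseteq\Gamma_3$. By symmetry $C\subseteq\Gamma_3$, whence $A=\Gamma_3$ and $A^{(4)}=0$.

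In case (2), $L_1\cap P\subseteq\Gamma_3$ by~\eqref{eq:bottom}, so $B\subseteq\Gamma_4$ by Lemma~\ref{lem:calc}(3). As $B$ is strong, $B\subseteq I_4$. Hence $A/I_4$ is a homomorphic image of $C$. This gives $A^{(3)}\subseteq\Gamma_4$ and $A^{(7)}=0$.
\end{proof}

Let $(X,r)$ be an involutive non-degenerate set-theoretic solution of the Yang--Baxter equation with $|X|\geq2$, not necessarily finite. Its structure group $G$ is a left brace, and its permutation brace is $\mathcal{G}(X,r)=G/\Soc(G)$. If $G^{(k+1)}=0$, then the solution associated with $G$ is a multipermutation solution of level at most $k$ \cite[Proposition 6]{CGS}, and hence so is $(X,r)$ \cite[Theorem 5.15]{GI}. The deduction of \cite[Corollary 2.12]{JKVV}, which is the case $m=2$ below, now gives more.

\begin{cor}\label{cor:solutions}
Suppose that $\mathcal{G}(X,r)=B+C$ for left ideals $B$ and $C$, where $B$ is trivial and $C^{(m)}=0$ with $2\leq m\leq4$. Then $(X,r)$ is a multipermutation solution of level at most $2^{m-1}+1$. If $\mathcal{G}(X,r)$ is a sum of three trivial left ideals, then $(X,r)$ is a multipermutation solution of level at most five.
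\end{cor}

\begin{proof}
Left ideals of a left brace are strong. By Theorem~\ref{thm:main} or Corollary~\ref{cor:three}, $G^{(k)}\subseteq\Soc(G)$, where $k$ is the asserted bound. Hence $G^{(k+1)}=0$.
\end{proof}

\section{Extremal and simple skew braces}
\label{sec:examples}

Our examples are iterated matched products. For left braces this construction, and the idea of applying it to quadratic forms, are due to Bachiller~\cite{Bachiller} and to Bachiller, Ced\'o, Jespers and Okni\'nski~\cite{BCJO}; see also~\cite{CJO}. We need a version that allows non-abelian additive groups.

Let $\{p,q\}=\{2,3\}$. A \emph{$p$-block} is a skew left brace $E$ together with an automorphism $\sigma$ and a homomorphism $\chi\colon(E,\circ)\to(\F_p,+)$ such that $\sigma^q=\id$ and $\chi\sigma=\chi$. Let $A_1,\dots,A_n$ be blocks whose primes alternate. On the direct product $A$ of their additive groups define
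\[
(a\circ b)_i=a_i\circ\sigma^{k_i(a)}(b_i),\qquad\text{where }k_i(a)=\chi(a_{i-1})\text{ for }i\geq2.
\]
Taking $k_1(a)=0$ defines the \emph{chain} $A_1\to\dots\to A_n$. Taking $n=2$ and $k_1(a)=\chi(a_2)$ defines the \emph{cycle} $A_1\rightleftarrows A_2$.

In both cases $\lambda_a$ acts on the $i$-th factor as $\lambda_{a_i}\sigma^{k_i(a)}$, so $\lambda_a\in\Aut(A,+)$. From $k_i(a\circ b)=k_i(a)+k_i(b)$ and $\sigma\lambda_x=\lambda_{\sigma(x)}\sigma$ we get $\lambda_{a\circ b}=\lambda_a\lambda_b$. Hence $A$ is a skew left brace containing each $A_i$ as a subbrace. A $\sigma$-invariant (strong) left ideal of $A_i$ is a (strong) left ideal of $A$. Moreover,
\begin{equation}\label{eq:next}
a*b=\sigma(b)-b
\end{equation}
whenever $a$ lies in one block, $\chi(a)=1$, and $b$ lies in the next block.

We use four kinds of blocks.
\begin{enumerate}
\item The $2$-block $F$ is the trivial brace $\F_2$, with $\sigma=\id$ and $\chi=\id$.

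\item Let $W_2=\F_2^2$, with a linear map $g$ of order three, and let $W_3=\F_3$, with $g=-1$. In both cases $g-1$ is invertible. The trivial brace $W_p$ is a $p$-block with $\sigma=g$ and $\chi=0$.

\item For $\varepsilon\in\{0,1\}$, let $E_p^\varepsilon=W_p\times W_p^*\times\F_p$, with the group operations
\begin{align*}
(x,y,z)+(\tilde x,\tilde y,\tilde z)&=(x+\tilde x,\ y+\tilde y,\ z+\tilde z+\varepsilon y(\tilde x)),\\
(x,y,z)\circ(\tilde x,\tilde y,\tilde z)&=(x+\tilde x,\ y+\tilde y,\ z+\tilde z+y(\tilde x)+\tilde y(x)).
\end{align*}
The product
\[
(x,y,z)*(\tilde x,\tilde y,\tilde z)=(0,\ 0,\ \tilde y(x)+(1-\varepsilon)y(\tilde x))
\]
takes central values and is additive in its second argument. So $E_p^\varepsilon$ is a skew left brace, and its class is three. It is a $p$-block with
\[
\sigma(x,y,z)=(gx,yg^{-1},z),\qquad\chi(x,y,z)=z-y(x).
\]
Let $X$, $Y$, $Z$ be the three coordinate subgroups. Then $X*Y=Z$, the map $\chi$ vanishes on $X$ and on $Y$, and $\chi(Z)=\F_p$. Both $X+Z$ and $Y+Z$ are trivial $\sigma$-invariant strong left ideals. If $\varepsilon=1$, then $X$ is a trivial $\sigma$-invariant left ideal.

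\item Let $H_2=\{\pm1\}\subseteq\mathrm{GL}_2(\F_3)$, and let $H_3$ be the group of monomial matrices in $\mathrm{GL}_2(\F_3)$. It is dihedral of order eight, with commutator subgroup $H_2$. For $m\in\{2,3\}$ let $G_m=\F_3^2\times H_m$, with
\[
(v,h)+(w,k)=(v+hw,hk),\qquad(v,h)\circ(w,k)=(v+w,kh).
\]
This is the skew left brace of an exact factorization, as in~\cite{SV}, and $\lambda_{(v,h)}(w,k)=(h^{-1}w,h^{-1}kh)$. It is a $3$-block with $\sigma=\id$ and with $\chi(v,h)$ the first coordinate of $v$. The subgroup $K=\F_3^2\times\{1\}$ is a trivial strong left ideal. The subgroup $H=\{0\}\times H_m$ is a left ideal with $\chi(H)=0$, and its right series is the lower central series of $H_m$. So $H^{(m)}=0$ and $(0,-1)\in H^{(m-1)}$, which gives $K\subseteq G_m^{(m)}$.
\end{enumerate}

The first two examples show that all bounds in the table are attained. The lower estimates for their right series follow from~\eqref{eq:next} and $X*Y=Z$.

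\begin{exa}
We begin with Theorem~\ref{thm:main}. The three chains below are left braces, so all their left ideals are strong. For $m=2$, the chain $F\to W_3$ is a sum of two trivial left ideals and is not trivial.

For $m=3$, let $A$ be the chain $F\to E_3^0\to W_2$, with $B=F+W_2$ and $C=E_3^0$. The left ideal $B$ is trivial, because its summands are trivial and do not lie in consecutive blocks. The terms $A^{(2)},A^{(3)},A^{(4)}$ contain $X,Z,W_2$, respectively. So $A$ has class five. As $C=(X+Z)+(Y+Z)$, the bound of Corollary~\ref{cor:three} is attained too.

For $m=4$, let $A$ be the chain
\[
F\to E_3^0\to E_2^0\to E_3^0\to W_2.
\]
Call its blocks $A_1,\dots,A_5$, and write $X_i,Y_i,Z_i$ for the coordinate subgroups of $A_i$ when $2\leq i\leq4$. Put
\[
B=A_1+(X_3+Z_3)+A_5,\qquad C=A_2+(Y_3+Z_3)+A_4.
\]
As before, $B$ is trivial. Since $Y_3+Z_3$ is trivial, $\sigma$ fixes $Z_3$ pointwise, and $\chi(Y_3)=0$, we find successively
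\[
C^{(2)}\subseteq Z_2+Y_3+A_4,\qquad C^{(3)}\subseteq Y_3+Z_4,\qquad C^{(4)}=0.
\]
The terms $A^{(2)},\dots,A^{(8)}$ contain $X_2,Z_2,X_3,Z_3,X_4,Z_4,A_5$, respectively. So $A$ has class nine.
\end{exa}

\begin{exa}
The chain $A=(G_2\to W_2)$ is the sum of the trivial strong left ideal $K$ and the trivial left ideal $H+W_2$. Here $K\subseteq A^{(2)}$ and $W_2\subseteq A^{(3)}$, so $A$ has class four. Another such example is \cite[Example 2.7]{JKVV}.

In the chain $A=(G_3\to E_2^0\to W_3)$, take the trivial strong left ideal $B=K+W_3$ and the left ideal $C=H+E_2^0$. As $\chi(H)=0$, we have $C\cong H\times E_2^0$, and so $C^{(3)}=0$. The terms $A^{(3)},\dots,A^{(6)}$ contain $K,X,Z,W_3$, respectively. So $A$ has class seven.
\end{exa}

The last example accounts for all the dashes.

\begin{exa}
Let $A$ be the cycle $E_2^\varepsilon\rightleftarrows E_3^\varepsilon$, of order $864$. Write $X_p,Y_p,Z_p$ for the coordinate subgroups of $E_p^\varepsilon$. We claim that $A$ is simple. The two blocks have coprime orders, so a non-zero ideal $I$ contains a non-zero element $a=(x,y,z)$ of some $E_p^\varepsilon$. It then contains
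\[
a*(0,\tilde y,0)=(0,0,\tilde y(x))\quad\text{and}\quad(\tilde x,0,0)*a=(0,0,y(\tilde x))
\]
for all $\tilde x$ and $\tilde y$. Whether or not $(x,y)=(0,0)$, it follows that $Z_p\subseteq I$. By~\eqref{eq:next}, $I$ contains $X_q$ and $Y_q$, hence also $Z_q=X_q*Y_q$. By~\eqref{eq:next} again it contains $X_p$ and $Y_p$. Thus $I=A$. Since $A$ is not trivial, $A^{(n)}=A$ for all $n$.

For $\varepsilon=0$, $A$ is a left brace of the kind constructed in~\cite{BCJO}. It is the sum of the two strong left ideals $E_2^0$ and $E_3^0$ of class three. It is also the sum of the four trivial strong left ideals $X_p+Z_p$ and $Y_p+Z_p$, $p\in\{2,3\}$. By Corollary~\ref{cor:three}, the sum of any three of them has class at most five. Hence Theorem~\ref{thm:main} has no analog for $m=5$, and Corollary~\ref{cor:three} has none for four summands.

For $\varepsilon=1$, put $B_1=X_2+X_3$, $B_2=Y_2+Z_2$ and $B_3=Y_3+Z_3$. Then $B_2$ and $B_3$ are trivial strong left ideals. Also $B_1$ is a left ideal, and it is trivial because $\chi(X_p)=0$. We have
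\[
A=B_1+(B_2+B_3)=B_2+(B_3+B_1).
\]
The strong left ideal $B_2+B_3$ has class at most three by Theorem~\ref{thm:main}. This gives the dashes in the last two rows of the table. The left ideal $B_3+B_1$ has class at most four by Theorem~\ref{thm:weak}. This gives the dashes in the second row.
\end{exa}

\section{Factorizations through abelian subbraces}
\label{sec:abelian}

A skew left brace is \emph{abelian} if it is trivial and its group is abelian. The \emph{commutator ideal} $I$ of $A$ is the smallest ideal with abelian quotient. It is the sum of $A^{(2)}$ and the commutator subgroup of $(A,+)$. If $A$ is a sum of two abelian subbraces, one of which is a left and right ideal, then $I$ is abelian~\cite{BEP}. An example in the same paper shows that a strong left ideal is not enough for this conclusion. We show that $I$ is still right nilpotent in that case, and that for finite $A$ this needs no ideal hypothesis. The idea of applying It\^o's theorem to $(A,+)\rtimes(A,\circ)$ is taken from~\cite{BEP}.

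\begin{thm}\label{thm:abelian}
Let $A=B+C=B\circ C$, where $B$ and $C$ are abelian subbraces. Then the commutator ideal $I$ is a left brace, and $I/\Soc(I)$ has abelian multiplicative group. Furthermore:
\begin{enumerate}
\item if $A$ is finite, then $I$ is right nilpotent,
\item if $B$ is a strong left ideal, then $I^{(3)}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G=A\times A$ be the group with product $(a,x)(b,y)=(a+\lambda_x(b),x\circ y)$. Its subgroups $B\times B$ and $C\times C$ are abelian. Given $(a,x)\in G$, write $x=\beta\circ\gamma$ and $\lambda_\beta^{-1}(a)=b+c$ with $b,\beta\in B$ and $c,\gamma\in C$. Then $(a,x)=(b,\beta)(c,\gamma)$. A product of two abelian groups is metabelian~\cite{Ito}, so the commutator subgroup of $G$ is abelian. It contains $I\times\{0\}$ and $\{0\}\times N$, where $N\subseteq I$ is the commutator subgroup of $(A,\circ)$. Hence $(I,+)$ is abelian and $N\subseteq\Soc(I)$, which proves the first claim.

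A left brace with abelian multiplicative group is a commutative radical ring under $+$ and $*$, see~\cite{Rump}. Finite radical rings are nilpotent, so (1) follows.

Assume that $B$ is a strong left ideal. The normal subgroup $J=N\circ B$ of $(A,\circ)$ satisfies $J=(J\cap C)\circ B=(J\cap C)+B$. The group $(A,+)/B$ is abelian and $C$ acts trivially on it. So $J$ is a normal subgroup of $(A,+)$, invariant under $\lambda_c$ for $c\in C$. Being a subbrace that contains $B$, it is also invariant under $\lambda_b$ for $b\in B$. Thus $J$ is an ideal, and $A/J$ is an image of $C$. It follows that $I\subseteq J$ and $I=N\circ(I\cap B)$. Hence $I/\Soc(I)$ is an image of the trivial brace $I\cap B$, and $I^{(3)}=0$.
\end{proof}

In (1) there is no uniform bound on the class, and finiteness cannot be omitted. In (2) the left ideal has to be strong.

\begin{exa}
Let $R$ be a commutative radical ring. On $A=R\times(1+R)$ define
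\[
(x,u)+(y,v)=(x+uy,uv),\qquad(x,u)\circ(y,v)=(x+y+xy,uv).
\]
This is a skew left brace with $\lambda_{(x,u)}(y,v)=(u^{-1}(1+x)y,v)$. The subsets
\[
B=\{(0,u):u\in1+R\},\qquad C=\{(u-1,u):u\in1+R\}
\]
are abelian subbraces, $B$ is a left ideal, and $A=B+C=B\circ C$. The commutator subgroup $R^2\times\{1\}$ of $(A,+)$ lies in $I$, and on it $*$ is the multiplication of $R$. For $R=t\F_2[t]/(t^n)$ the class of $I$ therefore tends to infinity with $n$. For $R=t\F_2[[t]]$ the ideal $I$ is not right nilpotent.
\end{exa}

\end{document}
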